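# A short proof of the Galois characterization of strongly relatively projective groups

Claude

*Autonomous unpublished manuscript*

**Abstract**

Koenigsmann characterized the absolute Galois groups of fields that are regularly closed with respect to finitely many independent valuations. They are the profinite groups which are strongly projective relative to finitely many subgroups, each itself an absolute Galois group. We prove both implications from textbook algebra, in every characteristic and for valuations of any rank. The approximation theorem for regularly closed fields that one implication needs is proved as well.

# Introduction

We write $G_F$ for the absolute Galois group of a field $F$. Subgroups of profinite groups are closed, and homomorphisms are continuous.

Let $G$ be a profinite group with subgroups $G_1,\ldots,G_n$. **Local splittings** of an epimorphism $\pi:H\twoheadrightarrow G$ of profinite groups are homomorphisms $\rho_i:G_i\to H$ with $\pi\rho_i=\mathrm{id}$ $(i=1,\ldots,n)$. The group $G$ is **projective relative to** $G_1,\ldots,G_n$ if, for all such $\pi,\rho_1,\ldots,\rho_n$, there is a homomorphism $\rho:G\to H$ with $\pi\rho=\mathrm{id}$. It is **strongly projective** relative to them if $\rho$ can always be chosen with each $\rho(G_i)$ conjugate to $\rho_i(G_i)$ in $H$.

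A **variety** is a geometrically integral affine scheme of finite type over a field, and a simple point is a smooth point. Valuations on $F$ are **independent** if they are non-trivial and any two of their valuation rings generate the ring $F$. Let $v_1,\ldots,v_n$ be valuations on $F$ with henselisations $F_1,\ldots,F_n$. Then $F$ is **regularly closed** with respect to them if $V(F)\neq\emptyset$ whenever $V$ is an $F$-variety with a simple point over every $F_i$.

The first result is a step towards the second, which is our goal.

**Theorem 1** *Let $G$ be projective relative to $G_1,\ldots,G_n$; for instance, let $G$ be their free profinite product. If each $G_i$ is an absolute Galois group, then $G$ is the absolute Galois group of a field of characteristic $0$. If all $G_i$ occur in the same characteristic $p>0$, then $G$ also occurs in characteristic $p$.*

**Theorem 2** *For a profinite group $G$ with subgroups $G_1,\ldots,G_n$ the following are equivalent.*

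*(1) Each $G_i$ is an absolute Galois group, and $G$ is strongly projective relative to $G_1,\ldots,G_n$.*

*(2) There are a field $F$, regularly closed with respect to independent valuations $v_1,\ldots,v_n$, and an isomorphism $G\cong G_F$ taking each $G_i$ onto a decomposition group of $v_i$.*

*The characteristic of $F$ can be chosen as in Theorem 1.*

These statements comprise Theorems 1, 1′, 2 and 2′ of Koenigsmann [Ko], who built on work of Pop [Po], Ershov [Er1] and Mel'nikov [Me]. For $n=0$, Theorem 2 is the theorem of Ax [Ax] and of Lubotzky and van den Dries [LD]. Haran and Jarden [HJ2] gave another proof of Theorem 2. With Pop [HJP] they treated profinite families of valuations, which we do not consider. In [HJP] an approximation property is assumed in place of the local-global principle, and it is combined with the local homeomorphism theorem for étale maps and a theory of embedding problems for group structures.

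Three things make the present proof short.

The first concerns (1) ⇒ (2). As in [Ko], Corollary 5.2, we alternately adjoin generic points and use projectivity to restore the Galois group. But we construct the algebraic closure of $F$, as a field with an action of $G$, and all we ask of $v_i$ is that $G_i$ preserve it. Generic points are placed infinitely close to the local points by Taylor expansion. At the end $F$ is dense in the product of the fixed fields of the $G_i$. This alone shows that the valuations are independent and have the right decomposition groups. So residue fields, defect and cardinalities need no attention, and there is no reduction to curves.

The second is that the single equation
$$t\,g(x)g(y)=x$$
turns the local-global principle into approximation, directly in every dimension. The approximation theorem is due to Heinemann and Prestel [HP], on whose results [Ko] relies; see [MR] for a recent generalization. The idea of obtaining bounds from a polynomial without zeros and an absolutely irreducible auxiliary curve comes from these papers.

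The third is that (2) ⇒ (1) is proved directly for an arbitrary profinite epimorphism. We pass to a minimal subgroup, as in the usual construction of Frattini covers, and look at the stabilizer of one point. Finite embedding problems, their first-order description in [Ko], and the reduction of general embedding problems to finite ones do not appear. The variety used is the familiar twisted quotient of a permutation representation (cf. [HJ1] and [Ko], Lemma 3.4), and approximating local points on such a variety is the strategy of [HJ2] and [HJP]. Obtaining a section from a stabilizer is also a known device; see e.g. [Lo], Proposition 2.14.

We claim no novelty for the proof of Theorem 1. It adapts the method of [LD], and short proofs for free products are in [HJK] and [Er2].

# 1 Tools

## 1.1 Standard facts

A **$G$-field** is a field $L$ on which the profinite group $G$ acts by automorphisms, with open stabilizers. Its fixed field is $L^G$. A valuation $v$ on $L$ is **$G$-invariant** if $v(\sigma x)=v(x)$ for all $\sigma\in G$ and $x\in L$. For a tuple $x=(x_j)$ we put $v(x)=\min_j v(x_j)$.

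Beyond basic Galois theory, ramification theory and properties of smooth morphisms, we use the following.

**Facts 1.1** *(a) The henselisations of $(F,v)$ in $F^{sep}$ are the fixed fields of the decomposition groups, that is, of the stabilizers in $G_F$ of the valuation rings of the prolongations $w$ of $v$ to $F^{sep}$. Such a $w$ is invariant under its decomposition group, and $v(F^\times)$ is cofinal in its value group ([EP]).*

*(b) (Hensel's Lemma) For a polynomial over a henselian valuation ring, monic or not, every simple zero of its reduction in the residue field lifts to a simple zero ([EP], Theorem 4.1.3).*

*(c) If $v_1,\ldots,v_n$ are independent, then $F$ is diagonally dense in $\prod_i(F,v_i)$ ([EP], Theorem 2.4.1).*

*(d) If $k$ is algebraically closed and $\Gamma$ is a divisible ordered abelian group, then the Hahn series field $k((\Gamma))$ is algebraically closed ([Ma]).*

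**Facts 1.2** *(a) If $L$ is a faithful $G$-field, then $L/L^G$ is Galois with group $G$ ([Wa]). In particular, for each open $S\le G$ the $G$-set $G/S$ embeds in $L$, as the orbit of a primitive element of $L^S/L^G$.*

*(b) If $\operatorname{char}k=p>0$, every epimorphism onto $G_k$ with pro-$p$ kernel splits ([Se], I.3.4 and II.2.2).*

*(c) If a finite group $C$ acts on a smooth variety $U=\operatorname{Spec}R$, freely on geometric points, then $U/C=\operatorname{Spec}R^C$ is a smooth variety and $U\to U/C$ is an étale Galois covering with group $C$ ([SGA], Exposé V).*

*(d) (Galois descent) If $G_F$ acts semilinearly and with open stabilizers on an $F^{sep}$-algebra $R$, then $R=F^{sep}\otimes_F R^{G_F}$.*

## 1.2 Adjoining infinitesimals

**Lemma 1.3** *Let $D$ be a profinite group, $k$ an algebraically closed $D$-field, and $T$ a set of indeterminates. Then $k$ extends to an algebraically closed $D$-field $k\langle T\rangle\supseteq k(T)$ whose fixed field contains $k^D[[T_0]]$ for every finite $T_0\subseteq T$.*

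*Every $D$-invariant valuation $v$ on $k$ has a $D$-invariant prolongation to $k\langle T\rangle$ under which those of these power series with constant term $0$ have value $>v(k^\times)$.*

*Proof:* Order $T$ linearly and order $\Gamma=\bigoplus_{t\in T}\mathbf Q\,e_t$ lexicographically. Identify $t$ with the monomial of exponent $e_t$ in $k((\Gamma))$. Power series in finitely many of the $t$ have well-ordered support, so they belong to $k((\Gamma))$.

Let $D$ act on coefficients, and let $k\langle T\rangle$ be the relative algebraic closure of $k^D((\Gamma))$ in $k((\Gamma))$. It contains $k(T)$ and is algebraically closed by Fact 1.1(d). The stabilizer of any of its elements is closed and of finite index, hence open.

Finally, give a series with lowest exponent $\gamma$ and corresponding coefficient $a$ the value $(\gamma,v(a))$ in the lexicographic product $\Gamma\times v(k^\times)$. $\square$

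## 1.3 Extending an action to the algebraic closure

Relative projectivity enters our constructions only through the next lemma.

**Lemma 1.4** *Let $G$ be projective relative to $G_1,\ldots,G_n$ and let $L$ be a faithful $G$-field. For each $i$, let $\iota_i:L\to M_i$ be a $G_i$-equivariant embedding into an algebraically closed $G_i$-field. Then the action extends to the algebraic closure $\overline L$, making it a $G$-field.*

*If $G$ is strongly projective, this can be done so that each $\iota_i$ extends to a $G_i$-equivariant embedding $\overline L\to M_i$.*

*Proof:* By Fact 1.2(a), restriction is an epimorphism $\pi:\operatorname{Aut}(\overline L/L^G)\to G$. Extend $\iota_i$ to $\overline L$ in any way. Its image is the algebraic closure of $\iota_i(L)$ in $M_i$, so it is $G_i$-stable. Hence $\rho_i(\sigma)=\iota_i^{-1}\sigma\iota_i$ defines local splittings of $\pi$; they are continuous because stabilizers in $M_i$ are open. Let $G$ act on $\overline L$ through a splitting $\rho$ of $\pi$.

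In the strong case choose $\rho$ with $\rho(G_i)=h_i\rho_i(G_i)h_i^{-1}$ for suitable $h_i$. Applying $\pi$ shows that $\pi(h_i)$ normalizes $G_i$. So we may replace $h_i$ by $\rho(\pi(h_i))^{-1}h_i$ and assume $h_i\in\ker\pi$. Since $\pi$ is injective on $\rho(G_i)$, we then have $\rho(\sigma)=h_i\rho_i(\sigma)h_i^{-1}$ for all $\sigma\in G_i$. Thus $\iota_ih_i^{-1}$ is $G_i$-equivariant, and it agrees with $\iota_i$ on $L$. $\square$

# 2 Proof of Theorem 1

**1.** We recall why the absolute Galois group of a field $k$ of characteristic $p$ also occurs in characteristic $0$. We may take $k$ perfect. To the fraction field of the Witt vectors over $k$ adjoin a compatible system of $m$-th roots of $p$, for all $m$ prime to $p$. The resulting henselian field $K$ has residue field $k$, and its value group is divisible by all primes other than $p$. So $G_K\twoheadrightarrow G_k$ has pro-$p$ kernel, and it splits by Fact 1.2(b). The fixed field of the image of a splitting has absolute Galois group $G_k$.

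We may therefore assume that each $G_i$ acts faithfully on an algebraically closed $G_i$-field $k_i$, and that all $k_i$ have the same prime field $k_0$, of the desired characteristic.

**2.** Let $X$ be the disjoint union of the $G$-sets $G/N$, with $N$ open and normal in $G$. The rational function field $L=k_0(X)$ is a faithful $G$-field.

Fix $i$. For each $G_i$-orbit $O\subseteq X$ choose an equivariant injection $\theta:O\to k_i$ (Fact 1.2(a)) and new indeterminates $t_{O,j}$ for $0\le j<|O|$. Let $T$ be the set of all these indeterminates, and map
$$x\longmapsto\sum_{0\le j<|O|}\theta(x)^j\,t_{O,j}\in k_i\langle T\rangle\qquad(x\in O).$$
The Vandermonde matrices $(\theta(x)^j)$ are invertible, so the images of the elements of $X$ are algebraically independent. We obtain a $G_i$-equivariant embedding $L\to k_i\langle T\rangle$.

By Lemma 1.4, $\overline L$ becomes a faithful $G$-field. By Fact 1.2(a), its fixed field has absolute Galois group $G$. $\square$

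# 3 Regularly closed fields

Both implications of Theorem 2 pass through the same property of a field $F$, valuations $v_1,\ldots,v_n$ on $F^{sep}$, and intermediate fields $F_1,\ldots,F_n$:

**(A)** *Given an $F$-variety $V\subseteq\mathbf A^m$, simple points $P_i\in V(F_i)$ and elements $\gamma_i$ of the value groups of the $v_i$, there is $P\in V(F)$ with $v_i(P-P_i)>\gamma_i$ for all $i$.*

## 3.1 Realizing strongly projective groups

Assume (1) of Theorem 2.

**Lemma 3.1** *Let $L$ be an algebraically closed faithful $G$-field carrying, for each $i$, a $G_i$-invariant valuation $v_i$. Then $L$, with its action and valuations, has an extension $L'$ of the same kind with the following property. For every variety $V\subseteq\mathbf A^m$ over $L^G$ and all simple points $P_i\in V(L^{G_i})$, there is $P\in V(L'^G)$, generic over $L$, with*
$$v_i(P-P_i)>v_i(L^\times)\qquad(i=1,\ldots,n).$$

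*Proof:* Put $F=L^G$ and $F_i=L^{G_i}$, and let $(V_\lambda,P_{\lambda1},\ldots,P_{\lambda n})$ run through all the data in question. The $V_\lambda$ are geometrically integral, so
$$R=L\otimes_F\bigotimes_\lambda F[V_\lambda]$$
is a domain. Let $G$ act on the factor $L$. This makes the fraction field of $R$ a faithful $G$-field.

Let $T$ be the disjoint union of sets $T_\lambda$ of $\dim V_\lambda$ indeterminates. Fix $i$, and choose local parameters at $P_{\lambda i}$ in $F_i[V_\lambda]$. Taylor expansion is a homomorphism
$$F_i[V_\lambda]\longrightarrow F_i[[T_\lambda]]$$
which maps the parameters onto $T_\lambda$ and sends $f$ to a series with constant term $f(P_{\lambda i})$. Together these maps give a $G_i$-equivariant $L$-algebra homomorphism $\iota_i:R\to L\langle T\rangle$.

It is injective. Indeed, finitely many of the factors generate an affine domain over $L$ of transcendence degree $\sum\dim V_\lambda$. Its image contains the corresponding sets $T_\lambda$, whereas a non-zero kernel would lower the transcendence degree.

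Let $L'$ be the algebraic closure of the fraction field of $R$. By Lemma 1.4, $L'$ becomes a $G$-field and each $\iota_i$ extends $G_i$-equivariantly to $L'$. Prolong $v_i$ to $L\langle T\rangle$ as in Lemma 1.3, and pull it back to $L'$ along $\iota_i$.

The coordinate functions of $V_\lambda$ form a point $P\in V_\lambda(L'^G)$ which is generic over $L$. The coordinates of $\iota_i(P-P_{\lambda i})$ are power series with constant term $0$, which gives the inequality. $\square$

*Proof of Theorem 2, (1) ⇒ (2):* Theorem 1 provides an algebraically closed faithful $G$-field $L_0$ of the desired characteristic. Give it $n$ trivial valuations, and put
$$L_{r+1}=L_r',\qquad L=\bigcup_{r\ge0}L_r,\qquad F=L^G,\qquad F_i=L^{G_i}.$$
Then $L$ is algebraically closed and $G_F=G$, by Fact 1.2(a). The data of any instance of (A) are defined at some stage $r$, and stage $r+1$ contains a solution. So (A) holds.

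Now consider $V=\mathbf A^1$. For $P_1=\cdots=P_n=0$, Lemma 3.1 gives a non-zero element of $F$ with positive values, so each $v_i$ is non-trivial on $F$. By (A), $F$ is dense in $\prod_i(F_i,v_i)$. In particular, for $i\ne j$ every $y\in F$ can be written as $x+(y-x)$ with $x\in F$, $v_i(x)>0$ and $v_j(y-x)>0$. Hence the $v_i$ are independent on $F$.

The decomposition group of $v_i$ contains $G_i$. Conversely, each of its elements is $v_i$-continuous and fixes $F$. By density it fixes $F_i$, so it lies in $G_i$. Thus $G_i$ is the decomposition group and $F_i$ is a henselisation of $(F,v_i)$. By (A), $F$ is regularly closed. $\square$

## 3.2 From the local-global principle to approximation

From now on $F$ is regularly closed with respect to independent valuations $v_1,\ldots,v_n$, with henselisations $F_i\subseteq F^{sep}$. Put $G=G_F$ and $G_i=G_{F_i}$. Prolong $v_i$ to $F^{sep}$ so that $G_i$ is its decomposition group. Since $G_i$ acts continuously, $F_i$ is $v_i$-closed in $F^{sep}$.

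We have to show that $G$ is strongly projective relative to $G_1,\ldots,G_n$. An index with $F_i=F^{sep}$ contributes nothing to this assertion, because $G_i=1$. Nor does it affect regular closedness, because every variety has a simple point over $F^{sep}$. We discard such indices and **assume that $F_i\ne F^{sep}$ for all $i$.** If no index remains, (A) is just regular closedness, so in this subsection let $n\ge1$.

**Lemma 3.2** *There are $\mu_i\le 0$ in the value groups of the $v_i$ with the following property. Let $V$ be an $F$-variety with simple points $P_i\in V(F_i)$, and let $f_1,\ldots,f_m\in F[V]$ satisfy $v_i(f_j(P_i))\ge0$ for all $i,j$. Then some $P\in V(F)$ satisfies $v_i(f_j(P))\ge\mu_i$ for all $i,j$.*

*Proof:* Choose a finite Galois extension of $F$ contained in no $F_i$, and let $g$ be the minimal polynomial of a primitive element. It is separable and has no zero in any $F_i$; in particular $g(0)\neq0$. Multiplying $g$ by an element of $F^\times$, we arrange that its coefficients have positive value at every $v_i$.

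Let $\theta$ be a zero of $g$. As $F_i$ is closed and $\theta\notin F_i$, the values $v_i(x-\theta)$ for $x\in F$ are bounded above. So the values of $1/(x-\theta)$ and of $x/(x-\theta)=1+\theta/(x-\theta)$ are bounded below. Hence there is $\mu_i\le0$ with
$$v_i\Big(\frac{x}{g(x)g(y)}\Big)\ge\mu_i\qquad\text{for all }x,y\in F.\tag{$*$}$$

For any $t$ in any extension field of $\overline F$, the polynomial
$$\varphi_t(X,Y)=t\,g(X)g(Y)-X$$
is irreducible over that field. This is clear for $t=0$. For $t\neq0$, view it as a polynomial in $Y$. Its leading coefficient is a non-zero constant times $g(X)$, its constant coefficient is coprime to $g(X)$, and the others are divisible by $g(X)$. So it is primitive, and Eisenstein's criterion at $X-\theta$ applies to the reversed polynomial.

Put $f=f_1$ and define $W\subseteq V\times\mathbf A^2$ by
$$\varphi_f=0,\qquad \partial\varphi_f/\partial X\ne0 .$$
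Then $W$ is affine and smooth over $V$. The polynomial $\varphi_{f(P_i)}(X,0)$ reduces to $-X$ at $v_i$, so it has a simple zero $x_i\in F_i$ by Hensel's Lemma. Thus $(P_i,x_i,0)$ is a simple point of $W$. By flatness, $\overline F[W]$ embeds in $\overline F[W]\otimes_{\overline F[V]}\overline F(V)$, which is a localization of the domain $\overline F(V)[X,Y]/(\varphi_f)$. So $W$ is a variety.

Repeat the construction with $W$ and $f_2$, and so on up to $f_m$. The last variety has a simple point over every $F_i$, hence an $F$-rational point. At its image $P\in V(F)$, each $f_j(P)$ has the form $x/(g(x)g(y))$ with $x,y\in F$. Now apply $(*)$. $\square$

**Proposition 3.3** *Property (A) holds.*

*Proof:* We first show that $F$ is $v_i$-dense in $F_i$. The closure $Z$ of $F$ in $(F^{sep},v_i)$ is a subfield of $F_i$. Let $E/F$ be finite Galois, write $E\cap F_i=F(a)$, and let $u$ be the minimal polynomial of $a$ over $F$.

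By Fact 1.1(c) there are $b\in F^\times$ with $v_i(b)$ arbitrarily negative and $v_j(b\,u(0))\ge0$ for all $j\ne i$. Apply Lemma 3.2 to the function $bu$ on $\mathbf A^1$, with $P_i=a$ and $P_j=0$ for $j\neq i$. It gives $x\in F$ with $v_i(u(x))\ge\mu_i-v_i(b)$. So $u$ takes arbitrarily large $v_i$-values on $F$. Factoring $u$ into linear factors, we see that one of its zeros $a'$ lies in $Z$.

Then $a'\in E\cap F_i=F(a)$, and comparing degrees gives $E\cap F_i=F(a')\subseteq Z$. Since $E$ was arbitrary, $Z=F_i$.

Now let $V\subseteq\mathbf A^m$, $P_i$ and $\gamma_i$ be as in (A). Choose $c\in F^\times$ with $v_i(c)+\mu_i>\gamma_i$ for all $i$. By density and Fact 1.1(c), there is $Q\in F^m$ with $v_i(P_i-Q)\ge v_i(c)$ for all $i$. Lemma 3.2, applied to the functions $(X_j-Q_j)/c$, gives $P\in V(F)$ with $v_i(P-Q)\ge v_i(c)+\mu_i$. Hence $v_i(P-P_i)>\gamma_i$ for all $i$. $\square$

## 3.3 From approximation to strong projectivity

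*Proof of Theorem 2, (2) ⇒ (1):* Keep the notation of 3.2, now allowing $n=0$. Let $\pi:H\twoheadrightarrow G$ have local splittings $\rho_i$, and put $K=\ker\pi$ and $H_i=\rho_i(G_i)$.

**1. A minimal subgroup.** Call $S\le H$ *full* if $\pi(S)=G$ and $S$ contains a $K$-conjugate of each $H_i$. This says that the closed sets
$$S\cap\pi^{-1}(\sigma)\quad(\sigma\in G),\qquad\{\kappa\in K\mid \kappa H_i\kappa^{-1}\subseteq S\}\quad(i=1,\ldots,n)$$
are all non-empty. By compactness, the intersection of a chain of full subgroups is full. So Zorn's Lemma gives a minimal full subgroup.

Replacing $H$ by it, and the $\rho_i$ by suitable $K$-conjugates, we may assume that $H$ has no proper full subgroup. We shall show that every open normal subgroup $N$ of $H$ contains $K$. Then $\pi$ is an isomorphism, and its inverse is the required splitting.

**2. A variety.** Put $A=H/N$ and $C=KN/N$. Let $U$ be the $F^{sep}$-variety of tuples $x=(x_a)_{a\in A}$ with pairwise distinct entries. Let $H$ act on its coordinate ring $R$, through $\pi$ on $F^{sep}$ and by $hX_a=X_{ha}$ on the coordinates. The corresponding action on $U(F^{sep})$ is
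$$(hx)_{ha}=\pi(h)(x_a).$$
The subgroup $K$ acts through $C$, by permuting coordinates, and $C$ acts freely.

By Facts 1.2(c) and (d), applied to the actions of $C$ on $R$ and of $G=H/K$ on $R^C$, the scheme $V=\operatorname{Spec}R^H$ is a smooth $F$-variety which becomes $U/C$ over $F^{sep}$. As $U\to U/C$ is an étale Galois covering, the quotient map
$$q:U(F^{sep})\longrightarrow V(F^{sep})$$
is onto and its fibres are the $K$-orbits. It satisfies $q(hx)=\pi(h)q(x)$.

**3. Local points.** Fix $i$ and regard $A$ as a $G_i$-set through $\rho_i$. By Fact 1.2(a), each orbit embeds $G_i$-equivariantly in $F^{sep}$. Translating by elements of the infinite field $F_i$, we make the images disjoint. The resulting injection $A\to F^{sep}$ is a point $z\in U(F^{sep})$ fixed by $H_i$. Thus $P_i=q(z)$ lies in $V(F_i)$.

Choose a value $\delta$ with $\delta\ge v_i(z_a-z_b)$ for all $a\ne b$, and put
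$$B_i=\{x\in U(F^{sep})\mid v_i(x-z)>\delta\}.$$
This ball is $H_i$-stable, since $v_i$ is $G_i$-invariant. It meets each fibre of $q$ at most once. Indeed, if $x,cx\in B_i$ with $c\in C$, then $x_a=(cx)_{ca}$ gives $v_i(z_a-z_{ca})>\delta$, so $c=1$.

Moreover, $q(B_i)$ is a $v_i$-neighbourhood of $P_i$ in $V(F^{sep})$. To see this, consider the polynomial
$$\prod_{c\in C}\ \sum_{a\in A}(X_{ca}-z_a)\,T_a$$
in new indeterminates $T_a$. Its coefficients lie in $R^C=F^{sep}[V]$ and vanish at $P_i$. So they all have value $>|C|\,\delta$ at every point $q(x)$ close enough to $P_i$. By Gauss's Lemma, their minimal value at $q(x)$ is $\sum_{c\in C}v_i(cx-z)$. Hence some $cx$ lies in $B_i$, that is, $q(x)\in q(B_i)$.

**4. A stabilizer.** By (A) there is $P\in V(F)$ lying in every $q(B_i)$. The fibre $q^{-1}(P)$ is $H$-stable, and $K$ acts transitively on it. For each $i$ it has exactly one point in $B_i$, and this point is fixed by $H_i$.

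Let $S$ be the stabilizer in $H$ of some $x\in q^{-1}(P)$; it is an open subgroup. Transitivity of $K$ shows that $H=KS$ and that $S$ contains a $K$-conjugate of each $H_i$. So $S$ is full, and therefore $S=H$. In particular $C$ fixes $x$. Since $C$ acts freely, $C=1$, that is, $K\subseteq N$. $\square$
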